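\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Energy Landscape of Bilayer Plates]{Bilayer Plates: Absence of Energy Barriers, Dog-Ears and Trapping of the Gradient Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isotropic bilayer plate has least bending energy when it is rolled into a cylinder. Experiments and simulations often end in other shapes, which have been interpreted as local minimizers. We prove that a convex plate has no energy barrier at all: every $H^2$ isometry can be deformed continuously into a cylinder without ever increasing the energy. On rectangles and strictly convex plates every local minimizer is a cylinder, whereas an arbitrarily shallow notch can create a barrier. On a clamped rectangle we identify a dynamic obstruction to rolling. Dog-ear configurations are not local minimizers, yet they are fixed points of minimizing movements, they hold the finite element gradient flow for arbitrarily long times, and they are Lyapunov stable for strong solutions of the $H^2$-gradient flow.
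\end{abstract}

\maketitle

\section{Introduction}

Two bonded films that expand by different amounts curl out of their plane. For small thickness the resulting deformations are isometries that minimize a bending energy with a spontaneous curvature. This model was derived from three-dimensional elasticity by Schmidt~\cite{Sch07b}, building on~\cite{FJM02}. If the spontaneous curvature is constant and the boundary is free, its global minimizers are cylinders~\cite{Sch07a}; see~\cite{ALL19,BS20} for related results on global minimizers.

In practice a bilayer often fails to reach the cylinder, because its corners curl up separately into \emph{dog-ears}. Such shapes are seen in the laboratory~\cite{ABS11} and were computed by Alben~\cite{Alb15}. Bartels, Bonito and Nochetto~\cite{BBN17} name this phenomenon as the motivation for their finite element method. Their gradient flow stops at non-cylindrical shapes even for a rectangle with isotropic spontaneous curvature. They interpret these shapes as local minimizers caused by a geometric obstruction. Later schemes~\cite{BP22,BNN20,BNY23,DGY24} have improved stability and cost, but their $\Gamma$-convergence theory again concerns global minimizers. To our knowledge it has remained open whether the model has such local minimizers, and what else could stop the flow.

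We answer these questions for isotropic bilayers. We prove:
\begin{enumerate}[$\bullet$]
\item On every convex plate, free or clamped along a side, every admissible deformation is joined to a cylinder by a continuous path of non-increasing energy (Theorem~\ref{T:path}). No regularity beyond $H^2$ is assumed.
\item On rectangles and strictly convex plates, every local minimizer is a cylinder (Theorem~\ref{T:local}). The hypotheses on the shape cannot be dropped from either result (Proposition~\ref{P:shape}).
\item On every clamped rectangle, dog-ears are fixed points of minimizing movements with small steps. They also retain the fully discrete flow of~\cite{BBN17} for times that tend to infinity under refinement (Theorem~\ref{T:prox} and Corollary~\ref{C:discrete}).
\item Dog-ears are Lyapunov stable for the gradient flow, although they are not local minimizers (Theorem~\ref{T:stable}).
\end{enumerate}
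Thus an obstruction to rolling exists on the rectangle, but it is dynamic and not energetic. This cannot happen for an analytic energy on $\R^n$, where stable equilibria and local minimizers coincide~\cite{AK06}.

\medskip
{\em Description of bilayer plates.} Let $\om\subset\R^2$ be a bounded domain, convex unless stated otherwise. A \emph{side} of $\om$ is a maximal nondegenerate segment in $\p\om$. The set $\p_D\om$ is either empty (\emph{free plate}) or a side (\emph{clamped plate}). With $\iota(x)=(x,0)$, the admissible set is
\[
\cA:=\big\{y\in H^2(\om)^3:\ [\nabla y]^T\nabla y=I_2\ \text{a.e.},\quad y=\iota,\ \nabla y=\nabla\iota\ \text{on }\p_D\om\big\}.
\]
It carries the $H^2$ topology, and local minimizers refer to this topology. We write $\nu=\p_1y\times\p_2y$ for the normal, $H_{ij}=\nu\cdot\p_i\p_jy$ for the second fundamental form, and $\kappa=\tr H$. The energy is
\[
E[y]=\frac12\int_\om|H-rI_2|^2,\qquad r>0,
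\]
which is the case $Z=-rI_2$ without body force in~\cite{BBN17}. Dilating $\om$ and $y$ by the factor $r$ preserves $E$ and $\|D^2y\|$, where $\|\cdot\|$ is the $L^2(\om)$ norm. We therefore take $r=1$. Isometries satisfy $\det H=0$, so that $|D^2y|=|H|=|\kappa|$ and
\begin{equation}\label{excess}
E[y]=\frac{|\om|}2+\cE[y],\qquad \cE[y]:=\frac12\int_\om(\kappa-1)^2 .
\end{equation}
A \emph{cylinder} is a deformation with $H=n\otimes n$ for a constant unit vector $n$. The admissible cylinders are the global minimizers.

\medskip
{\em Gradient flows.} Let $\cF[y]$ consist of all $w\in H^2(\om)^3$ such that $w=0$, $\nabla w=0$ on $\p_D\om$ and $[\nabla w]^T\nabla y+[\nabla y]^T\nabla w=0$ a.e. The first variation of $E$ in a direction $w\in\cF[y]$ is
\[
\delta E[y,w]=\int_\om(H-I_2):(\nu\cdot D^2w).
\]
The $H^2$-gradient flow proposed in~\cite{BBN17} is
\begin{equation}\label{flow}
\int_\om D^2\p_ty:D^2w=-\delta E[y,w]\qquad\forall w\in\cF[y(t)].
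\end{equation}
A \emph{strong solution} is a curve in $\cA$ that is of class $H^1$ with values in $H^2(\om)^3$ on compact time intervals and satisfies \eqref{flow} for a.e.\ $t$. The corresponding \emph{minimizing movement} with step $\tau>0$ selects
\begin{equation}\label{mm}
y^{k+1}\in\operatorname*{argmin}_{y\in\cA}\ \frac1{2\tau}\|D^2(y-y^k)\|^2+E[y].
\end{equation}
Theorem~\ref{T:stable} applies to every strong solution of \eqref{flow} on its interval of existence. We construct a family of global solutions in Proposition~\ref{P:exist}, but we do not prove existence for general initial data. All other results are independent of this question.

\medskip
{\em Outline of the paper.} In \S\ref{S:structure} we decompose an isometry into chords and flat triangles, using the developability theory of~\cite{Pak04,MP05,Hor11a,Hor11b}. In \S\ref{S:landscape} we roll up the plate from its boundary inwards. A triangle is removed by sliding its apex along the boundary, and convexity makes this move decrease the energy. In \S\ref{S:dogears} we introduce dog-ears and examine the role of the shape of $\om$. In \S\ref{S:flow} we study the flows. The main observation is that a flat triangle decouples the two ears, so that each of them dissipates its own energy up to a small error. We return to the computations of~\cite{BBN17} in \S\ref{S:experiments}.

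\section{Isometries: Rulings, Caps and Triangles}\label{S:structure}

A \emph{chord} is an open segment in $\om$ with both end points on $\p\om$. We use the following known result; see~\cite{Pak04,MP05,Hor11a,Hor11b}.

\begin{proposition}[developability]\label{P:dev}
Let $y$ be an $H^2$ isometry on a bounded Lipschitz domain $\om$. Then $\p_i\p_jy=H_{ij}\nu$, $\det H=0$, the rows of $H$ are curl-free, and $\nabla y$ is continuous in $\om$. Let $\Sigma$ be the set of points that have no neighborhood on which $\nabla y$ is constant. Through each point of $\Sigma$ passes a chord, called a ruling, on which $\nabla y$ is constant. Distinct rulings are disjoint, and $H$ annihilates the direction of the ruling a.e.\ in $\Sigma$.
\end{proposition}

Rulings are contained in $\Sigma$. Indeed, by continuity of $\nabla y$, every $x\in\Sigma$ is a limit of points $x_j\in\Sigma$ with $\nabla y(x_j)\ne\nabla y(x)$. Their rulings cannot cross the ruling through $x$, so they approach each of its points. It follows that no ruling ends in the relative interior of a clamped side. To see this, extend $y$ by $\iota$ to a triangle attached to that side; the rulings of the extension cannot enter the triangle.

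\begin{lemma}[convergence of curvatures]\label{L:conv}
Let $\om$ be a bounded Lipschitz domain, clamped along a segment.

(i) The field $H$ determines $y\in\cA$.

(ii) If $y_j\in\cA$ and $\kappa_j$ converges in $L^2$, then a subsequence of $y_j$ converges in $H^2$ to an element of $\cA$.

(iii) If $H_j\to H$ in $L^2$, then $H$ is the second fundamental form of some $y\in\cA$, and $y_j\to y$ in $H^2$.
\end{lemma}

\begin{proof}
(i) The frame $R=[\p_1y,\p_2y,\nu]$ satisfies $\p_iR=RA_i$ with skew matrices $A_i$ determined by $H$. If $\widetilde y$ has the same $H$, then $\nabla(R\widetilde R^T)=0$. Thus $H$ determines $y$ up to a rigid motion on any connected open set, and the boundary condition fixes this motion.

(ii) A subsequence converges weakly in $H^2$ to some $y\in\cA$, with $\nu_j\to\nu$ boundedly a.e. Hence $H_j\rightharpoonup H$, and $\|D^2y_j\|=\|\kappa_j\|\to\|\kappa\|=\|D^2y\|$. So the convergence is strong.

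(iii) This follows from (i) and (ii).
\end{proof}

The next lemma is a local form of the rigidity in~\cite{Sch07a}.

\begin{lemma}[cylindrical pieces]\label{L:cyl}
If $\kappa=1$ a.e.\ in a connected open set $U$, then $H=n\otimes n$ in $U$ with $n$ constant. If $U$ borders on a segment along which $\nabla y$ is constant, then $n$ is normal to this segment.
\end{lemma}

\begin{proof}
Locally $H=D^2u$ with $\Delta u=1$. Thus $H$ is harmonic, and $|H|=1$ gives $2|\nabla H|^2=\Delta|H|^2=0$. Hence $y$ coincides with a cylinder in $U$, and its gradient is constant only along lines orthogonal to $n$.
\end{proof}

Let the plate be clamped along the side $c_0$, and consider chords that do not end in the relative interior of $c_0$. Such a chord $c$ cuts $\om$ into two open parts. The part that does not border on $c_0$ is the \emph{cap} $\om_c$. We set $\om_{c_0}=\om$, write $A(c)=|\om_c|$, and let $n_c$ be a unit normal to $c$. The caps of disjoint chords are nested or disjoint. We now complete the rulings to a maximal family, as one does for geodesic laminations~\cite{CB88}.

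\begin{lemma}[decomposition]\label{L:lam}
For $y\in\cA$ there is a family $\cL$, consisting of $c_0$ and pairwise disjoint chords, that contains all rulings and has the following properties.

(i) $\nabla y$ is constant on each $c\in\cL$. Every chord that is a limit of chords of $\cL$ belongs to $\cL$.

(ii) Each component of $\om\setminus\bigcup\cL$ is an open triangle $\Delta$ with sides in $\cL$, on which $H=0$. One side, the \emph{base}, has $\Delta$ in its cap. The other two are the \emph{legs}.

(iii) For $x\in\om$, the caps of the family $\cC(x)=\{c\in\cL:x\in\om_c\cup c\}$ are nested. The set $J(x)=\{A(c):c\in\cC(x)\}$ is a compact subset of $(0,|\om|]$, and $c$ depends continuously on $A(c)\in J(x)$. The end points of each gap of $J(x)$ correspond to a leg and the base of a triangle.
\end{lemma}

\begin{proof}
By Zorn's lemma, enlarge the rulings to a maximal family of disjoint chords that do not end in the relative interior of $c_0$, and add $c_0$.

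(i) A chord of $\cL$ is a ruling or avoids $\Sigma$, so $\nabla y$ is constant on it. A limit of chords of $\cL$ cannot cross a chord of $\cL$, so it belongs to $\cL$ by maximality.

(ii) By (i), a component $U$ is open. It is convex, it avoids $\Sigma$, and $\om\cap\p U$ consists of whole chords of $\cL$. So the extreme points of $\overline U$ lie on $\p\om$, outside the relative interior of $c_0$. If there were four of them, a diagonal could be added to $\cL$. Hence $U$ is a triangle. If one of its sides other than $c_0$ lay in $\p\om$, we could add the segment from its midpoint to the opposite vertex.

(iii) Along a monotone sequence of caps in $\cC(x)$ the end points of the chords converge. The caps cannot shrink away, because their closures contain $x$. So the limit is $c_0$ or a chord, and it belongs to $\cC(x)$ by (i). This proves compactness and continuity. If $c',c$ are consecutive in $\cC(x)$, an open segment from $c'$ to $c$ meets no chord of $\cL$, since such a chord would lie between them. It therefore lies in a triangle with leg $c'$ and base $c$.
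\end{proof}

\section{Energy Landscape of Convex Plates}\label{S:landscape}

Suppose that $\nabla y$ is constant along $c$, and write $x=x_0+\xi e+dn_c$ with $x_0\in c$ and $e$ a unit tangent to $c$. We can continue $y$ across $c$ as an $H^2$ isometry in two ways: affinely, or by the cylinder
\[
y(x_0)+\xi\,\p_ey(x_0)+\sin d\ \p_{n_c}y(x_0)+(1-\cos d)\,\nu(x_0),
\]
which has $H=n_c\otimes n_c$.

For a point $\zeta$ on the closed arc of $\p\om$ that bounds $\om_c$, let $\Delta(c,\zeta)$ be the triangle with base $c$ and apex $\zeta$. Define a field $G(c,\zeta)$ on $\om_c$ as follows. It vanishes on $\Delta(c,\zeta)$. On each of the at most two remaining pieces it equals $n\otimes n$, with $n$ normal to the adjacent leg. If $\zeta$ is an end point of $c$, then $G(c,\zeta)=n_c\otimes n_c$. By the two continuations above, replacing $H$ by $G(c,\zeta)$ on $\om_c$ gives the second fundamental form of an admissible deformation. The cap then contributes $\frac12|\Delta(c,\zeta)|$ to $\cE$. We also note that
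\begin{equation}\label{thin}
c_j\to c,\quad|\Delta(c_j,\zeta_j)|\to0\qquad\Longrightarrow\qquad G(c_j,\zeta_j)(x)\to n_c\otimes n_c\quad\forall x\in\om_c .
\end{equation}
Indeed, the heights of the triangles tend to zero, so for large $j$ the point $x$ lies in a piece cut off by a leg. This leg cannot shrink to a point, since the piece would then shrink as well. Hence it becomes parallel to $c$.

\begin{theorem}[absence of energy barriers]\label{T:path}
Let $\om$ be bounded and convex, and let the plate be free or clamped along a side. For every $y\in\cA$ there is a continuous path in $\cA$ from $y$ to a cylinder along which $E$ is non-increasing.
\end{theorem}

In particular, every sublevel set of $E$ is path connected, and a deformation that is not a cylinder is never a strict local minimizer.

\begin{proof}
We treat the clamped plate in steps (i)--(iv), with $\cL$ as in Lemma~\ref{L:lam}. The path parameter $s\in[0,|\om|]$ is the area up to which caps have been rolled.

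\smallskip
(i) {\it Motion of the triangles}: Let $\Delta$ have base $c$ and legs $c',c''$. Put
\[
s_\Delta:=\max\{A(c'),A(c'')\}\in\big(0,A(c)\big).
\]
By convexity, the distance from the line of $c$ increases strictly along the arc of $\om_c$, is then maximal at a point or on a segment, and then decreases strictly. We can therefore choose a continuous point $\zeta_\Delta(s)$ on this arc such that
\begin{enumerate}[$\bullet$]
\item $\zeta_\Delta(s)$ is the apex of $\Delta$ for $s\le s_\Delta$, and an end point of $c$ for $s\ge A(c)$;
\item the area of $\Delta_s:=\Delta(c,\zeta_\Delta(s))$ is non-increasing.
\end{enumerate}
Call $\Delta$ \emph{exceptional} if its apex is interior to a segment of $\p\om$ parallel to $c$. If $\Delta$ is not exceptional, we choose $|\Delta_s|$ strictly decreasing on $[s_\Delta,A(c)]$.

\smallskip
(ii) {\it Definition of the path}: Call $\om_c$, $c\in\cL$, \emph{rolled} at time $s$ if $A(c)\le s$, or if $c$ is the base of a triangle with $s_\Delta\le s$. By Lemma~\ref{L:lam}(iii), each rolled cap lies in a maximal one. The maximal rolled caps are disjoint, hence at most countable in number. On a maximal rolled cap $\om_c$ set
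\[
H_s:=\begin{cases}n_c\otimes n_c&\text{if }A(c)\le s,\\ G(c,\zeta_\Delta(s))&\text{if $c$ is the base of $\Delta$ and }s_\Delta\le s<A(c),\end{cases}
\]
and set $H_s:=H$ elsewhere. Making these replacements one at a time gives admissible deformations whose second fundamental forms converge to $H_s$ in $L^2$. By Lemma~\ref{L:conv}, $H_s$ belongs to a unique $y_s\in\cA$. We have $y_0=y$, and $y_{|\om|}$ is the cylinder.

\smallskip
(iii) {\it Energy decay}: Let $R_s$ be the union of the chords $c\in\cL$ with $A(c)>s$. Up to a null set, the complement of the rolled caps consists of $R_s$ and the triangles with $s_\Delta>s$. Therefore
\begin{equation}\label{energy-path}
\cE[y_s]=\frac12\int_{R_s}(\kappa-1)^2+\frac12\sum_\Delta|\Delta_s| ,
\end{equation}
and both terms are non-increasing in $s$.

\smallskip
(iv) {\it Continuity}: Fix $s$. Since $|H_\sigma|\le1+|H|$, Lemma~\ref{L:conv} and dominated convergence reduce the claim to $H_\sigma(x)\to H_s(x)$ for a.e.\ $x$ as $\sigma\to s$. We discard the sides of all triangles $\Delta$ and $\Delta_s$. We also discard the chords with $A(c)=s$, which are finite in number because their caps are disjoint. For any other $x$ and $\sigma$ near $s$, one of the following cases applies:
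\begin{enumerate}[(a)]
\item $x$ lies on a chord $c\in\cL$ with $A(c)>\sigma$, and $H_\sigma(x)=H(x)$;
\item $x\in\om_c$ with $c\in\cL$ and $A(c)=\sigma$, and $H_\sigma(x)=n_c\otimes n_c$;
\item a triangle $\Delta$ has base $c$ with $A(c)\ge\sigma$, the point $x$ lies in $\Delta$ or in the cap of a leg $c'$ with $A(c')\le\sigma$, and $H_\sigma(x)=G(c,\zeta_\Delta(\sigma))(x)$.
\end{enumerate}
Let $\sigma\to s$ from one side. If $J(x)$ does not accumulate at $s$ from this side, then eventually (a) holds, or (c) holds with a fixed triangle. Convergence follows from the continuity of $\zeta_\Delta$, together with \eqref{thin} if $\Delta_s$ is degenerate.

Otherwise $s=A(c)$ with $c\in\cC(x)$ and $x\in\om_c$. By (b) and (c), $H_\sigma(x)=G(c_\sigma,\zeta_\sigma)(x)$ with $c_\sigma\in\cC(x)$ and $A(c_\sigma)\to s$, so that $c_\sigma\to c$. The area of $\Delta(c_\sigma,\zeta_\sigma)$ is zero, or at most the length of the gap of $J(x)$ that contains $\sigma$. It thus tends to zero, and \eqref{thin} gives $H_\sigma(x)\to n_c\otimes n_c=H_s(x)$.

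\smallskip
(v) {\it Free plates}: Choose a chord $c$ on which $\nabla y$ is constant. It cuts $\om$ into two convex domains that have $c$ as a side. Up to a rigid motion, $y$ is clamped along $c$ in both. Apply (i)--(iv) to each part. At the end $H=n_c\otimes n_c$ in all of $\om$.
\end{proof}

The energy might be constant on a part of this path. The next result excludes non-strict local minimizers as well.

\begin{theorem}[local minimizers]\label{T:local}
In the setting of Theorem~\ref{T:path}, assume that $\om$ is a rectangle or that $\p\om\setminus\p_D\om$ contains no segment. Then every local minimizer of $E$ in $\cA$ is a cylinder.
\end{theorem}

\begin{proof}
By step (v) above, it suffices to consider a clamped plate, which may be a piece of the original one. Let $y$ be a local minimizer. Put $s_1:=\inf_\Delta s_\Delta$, with $s_1=|\om|$ if there is no triangle.

\smallskip
(i) {\it The path is constant up to $s_1$}: For $s\le s_1$, no triangle has moved, and no cap with $A(c)\le s$ contains a triangle. If $\cE[y_s]=\cE[y]$, then \eqref{energy-path} gives $\kappa=1$ a.e.\ in all these caps, so $y_s=y$ by Lemma~\ref{L:cyl}. Let $s_*$ be the largest $s\le s_1$ with $\cE[y_s]=\cE[y]$. Since $y_{s_*}=y$, continuity of the path and local minimality force $s_*=s_1$. If there is no triangle, $y$ is therefore the cylinder. We assume that there is one and derive a contradiction.

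\smallskip
(ii) {\it No boundary segments}: No triangle is exceptional. Hence \eqref{energy-path} gives $\cE[y_s]<\cE[y]$ for all $s>s_1$, while $y_s\to y$ as $s\downarrow s_1$.

\smallskip
(iii) {\it Rectangles}: Associate with each triangle the set of corners in the open arc of the cap of its base. The open arc belonging to each leg contains a corner, so different triangles give different sets. Thus there are finitely many triangles, and $s_1=s_\Delta$ for one of them. If it is not exceptional, we conclude as in (ii).

If it is exceptional, with base $c$ and apex $\zeta$, then $\om_c$ is a rectangle, and $H=G(c,\zeta)$ there by (i). Let $c_\eps$ be the parallel chord in $\om_c$ at distance $\eps$ from $c$. Replace $H$ by $n_c\otimes n_c$ between $c$ and $c_\eps$, and by $G(c_\eps,\zeta)$ beyond $c_\eps$. This lowers the energy by $\eps|c|/4$, and the new deformations tend to $y$ as $\eps\to0$.
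\end{proof}

\begin{corollary}[approximate local minimizers]\label{C:approx}
Let $\om$ be as in Theorem~\ref{T:local}. Let functionals $E_h$ $\Gamma$-converge in $H^1(\om)^3$ to $E$, extended by $+\infty$ outside $\cA$. Suppose that $y_h\to y$ in $H^1$, that $E_h[y_h]$ is bounded, and that $y_h$ minimizes $E_h$ in the $H^1$ ball about $y_h$ of a fixed radius $\rho>0$. Then $y$ is a cylinder.
\end{corollary}

\begin{proof}
Let $w\in\cA$ with $\|w-y\|_{H^1}<\rho$, and let $w_h$ be a recovery sequence for $w$. Then $E[y]\le\liminf E_h[y_h]\le\limsup E_h[w_h]\le E[w]$. Hence $y$ is a local minimizer in $\cA$.
\end{proof}

\begin{remark}[elastic moduli]
If $Q$ is any isotropic positive definite quadratic form and $\det H=0$, then $Q(H-rI_2)=\gamma(\kappa-r')^2+\text{const}$ with $\gamma,r'>0$. The results of this section therefore hold for arbitrary isotropic moduli.
\end{remark}

\section{Dog-Ears: Stationarity and the Role of Shape}\label{S:dogears}

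Consider the rectangle $\om=(0,L)\times(-b,b)$, clamped along $c_0=\{0\}\times[-b,b]$. For $|a|<b$, the \emph{dog-ear} $y_a\in\cA$ is the deformation with $H=G(c_0,(L,a))$. It is flat on the triangle $T^*$ with base $c_0$ and apex $(L,a)$. It is cylindrical on the lower and upper \emph{ears} $U_-^*$ and $U_+^*$, which are the components of $\om\setminus\overline{T^*}$.

More generally, let $y_{a,p}$, $0\le p\le L$, have $H=e_1\otimes e_1$ for $x_1<p$ and $H=G(\{p\}\times(-b,b),(L,a))$ for $x_1>p$. This is a continuous path from $y_a$ to the cylinder, with
\begin{equation}\label{family}
\cE[y_{a,p}]=\tfrac12\,b\,(L-p).
\end{equation}
The energy decreases strictly along this path, and yet each of its points is stationary.

\begin{proposition}[a curve of equilibria]\label{P:stat}
We have $\delta E[y_{a,p},w]=0$ for all $w\in\cF[y_{a,p}]$ and all $0\le p\le L$.
\end{proposition}

\begin{proof}
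Write $y=y_{a,p}$.

\smallskip
(i) {\it Cylindrical pieces}: We check that $w$ is affine along rulings, a standard property of infinitesimal isometries~\cite{HLP13}. Use coordinates $\xi$ along and $d$ across the rulings. Then $y_\xi$ is constant and $y_{dd}=\kappa\nu$. The constraint reads
\[
w_\xi\cdot y_\xi=0,\qquad w_d\cdot y_d=0,\qquad \psi:=w_d\cdot y_\xi=-w_\xi\cdot y_d .
\]
Differentiation gives $\psi_\xi=0$ and $\psi_d=-\kappa\,w_\xi\cdot\nu$. As $\kappa$ is nonzero and independent of $\xi$, so that all three components of $w_\xi$ depend on $d$ only, we obtain $w_{\xi\xi}=0$. These pieces contribute $-\int\nu\cdot w_{\xi\xi}=0$ to $\delta E$.

\smallskip
(ii) {\it The flat triangle $T$}: It contributes $-\int_T\Delta u$, where $u=\nu\cdot w$. By (i) and the boundary condition, $u$ and $\nabla u$ are affine along each side of $T$. Subtracting an affine function, we may assume that $u=0$ on $\p T$. The trace of $\nabla u$ is piecewise affine and belongs to $H^{1/2}(\p T)$, so it is continuous. At each vertex two independent tangential derivatives vanish. Hence $\nabla u=0$ at the vertices, and thus on all of $\p T$. This gives $\int_T\Delta u=0$.
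\end{proof}

In particular, $E$ satisfies no {\L}ojasiewicz gradient inequality near $y_a$.

We next show that the flat triangle survives every small perturbation. We allow the trapezoids
\[
\om^m=\{0<x_1<L,\ |x_2|<b+mx_1\},\qquad m\ge0,
\]
on which $y_a$ is defined by the same formula.

\begin{lemma}[persistence of the triangle]\label{L:triangle}
If $y\in\cA$ is sufficiently close to $y_a$, then any family $\cL$ as in Lemma~\ref{L:lam} has a triangle $T$ with base $PQ$ and apex $R$, where
\[
P=(p,-b-mp),\qquad Q=(q,b+mq),\qquad R=(L,\alpha),\qquad p,q\ge0 .
\]
Moreover, $(p,q,\alpha)\to(0,0,a)$ as $y\to y_a$.
\end{lemma}

\begin{proof}
Call a segment \emph{transversal} if it joins the closed bottom and top sides. The only transversal segment on which $\nabla y_a$ is constant is $c_0$. Indeed, any other one starts inside a closed ear. It would have to be parallel to the leg of that ear, and would then end on the right side without reaching the opposite one.

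Let $y_j\to y_a$ in $H^2$, and let $\nabla y_j$ be constant on transversal segments $S_j$. The trace inequality, whose constant is uniform over segments, gives $\|\nabla y_j-\nabla y_a\|_{L^2(S_j)}\to0$. Since $\nabla y_a$ is continuous up to the boundary, it is constant on every limit of the $S_j$. Hence $S_j\to c_0$.

For $y$ near $y_a$, all transversal members of $\cL$ are thus close to $c_0$. Their caps are nested, and by Lemma~\ref{L:lam}(i) there is a smallest one, belonging to $c=PQ$. A chord of $\cL$ in $\om_c$ that passes close enough to the midpoint of $c$ would be transversal with a smaller cap. So there is none, and $c$ is the base of a triangle. Its legs are chords, so its apex lies on the right side. Finally, $D^2y_a$ vanishes on every limit of such triangles, which forces $\alpha\to a$.
\end{proof}

A direct computation gives
\begin{equation}\label{area}
|T|=bL+\tfrac12\big[(mL-b)(p+q)-\alpha(q-p)-2mpq\big],\qquad |T^*|=bL .
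\end{equation}

\begin{proposition}[role of the shape]\label{P:shape}
Let $mL>b$.

(i) The dog-ear $y_0$ is a local minimizer on the trapezoid $\om^m$.

(ii) For $0<\eta<1/m$, consider the notched plate $\widehat\om=\{0<x_1<L+\eta|x_2|,\ |x_2|<b+mx_1\}$, and extend $y_0$ by continuing its two cylindrical ears. Then for all small $\rho>0$,
\[
\inf\big\{E[y]:\ y\in\cA,\ \|D^2(y-y_0)\|=\rho\big\}>E[y_0].
\]
\end{proposition}

\begin{proof}
(i) For $y$ near $y_0$, Lemma~\ref{L:triangle} and \eqref{area} give
\[
\cE[y]\ge\tfrac12|T|\ge\cE[y_0]+\tfrac18(mL-b)(p+q).
\]

(ii) The same inequality holds on $\widehat\om$, by restriction to $\om^m$. If $\cE[y]=\cE[y_0]$, then $p=q=0$ and $\kappa=1$ a.e.\ outside $T$. If $\alpha\neq0$, the apex is an interior point of $\widehat\om$ and $\widehat\om\setminus\overline T$ is connected. By Lemma~\ref{L:cyl} the two legs would then be parallel. So $\alpha=0$, and the same lemma gives $y=y_0$. Thus $y_0$ is the unique minimizer in a small closed ball.

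Suppose that a sequence on the boundary of this ball has energies tending to $E[y_0]$. Its weak limit points lie in the ball and equal $y_0$ by lower semicontinuity. Convergence of the energies gives $\kappa_j\to\kappa$ in $L^2$. By Lemma~\ref{L:conv} a subsequence converges strongly to $y_0$, which is impossible.
\end{proof}

Part (i) shows that Theorem~\ref{T:local} does not extend to all convex plates. Part (ii) shows that Theorem~\ref{T:path} can fail for plates arbitrarily close to a convex one.

\section{Trapping of the Gradient Flow}\label{S:flow}

We return to the clamped rectangle, fix $|a|<b$, and set $\beta=b-|a|$. For $y$ near $y_a$, the triangle $T$ of Lemma~\ref{L:triangle} cuts off a lower ear $U_-$, an upper ear $U_+$, and a possibly empty \emph{trunk} $W$ between $c_0$ and $PQ$. Their areas are
\begin{equation}\label{areas}
|U_-|=\tfrac12(L-p)(b+\alpha),\qquad|U_+|=\tfrac12(L-q)(b-\alpha),\qquad|W|=b(p+q).
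\end{equation}
Write $U=U_-\cup U_+$ and $U^*=U^*_-\cup U^*_+$. If $|\alpha-a|\le\beta/2$, then \eqref{area} and \eqref{areas} imply
\begin{equation}\label{exchange}
|T^*|-|T|\le b(p+q),\qquad|U^*|-|U|\ge\tfrac14\beta(p+q).
\end{equation}
Thus the triangle can only shrink if the ears shrink too. All results of this section rest on this fact.

\begin{theorem}[fixed points of minimizing movements]\label{T:prox}
There is $M=M(L,b,a)>0$ such that
\begin{equation}\label{prox}
E[y]\ge E[y_a]-M\|D^2(y-y_a)\|^2\qquad\forall y\in\cA .
\end{equation}
Consequently, if $\tau<1/(2M)$ and $y^0=y_a$, then \eqref{mm} has the unique solution $y^k=y_a$ for all $k$.
\end{theorem}

\begin{proof}
Choose $\rho>0$ such that $\|D^2(y-y_a)\|\le\rho$ implies that $T$ exists, $|\alpha-a|\le\beta/2$ and $p+q\le\beta L/(8b)$. For such $y$, the set $U^*\cap W$ lies in $U^*\cap\{x_1<p+q\}$, whose area is $b(p+q)^2/L$. Up to a null set we have $U^*\setminus U\subset T\cup W$, so \eqref{exchange} yields
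\[
|U^*\cap T|\ge\tfrac14\beta(p+q)-\frac bL(p+q)^2\ge\tfrac18\beta(p+q).
\]
On $U^*\cap T$ we have $|D^2(y-y_a)|=1$. Therefore
\[
\cE[y_a]-\cE[y]\le\tfrac12\big(|T^*|-|T|\big)\le\tfrac12b(p+q)\le\frac{4b}\beta\|D^2(y-y_a)\|^2 .
\]
For all other $y$ we use $\cE[y_a]-\cE[y]\le bL/2\le bL(2\rho^2)^{-1}\|D^2(y-y_a)\|^2$.
\end{proof}

We now consider the fully discrete flow~\cite[Algorithm~2]{BBN17} with meshsize $h$, step $\tau$, energy $\tE_h$ and discrete gradient $\nabla_h$. The initial value $y_h^0$ is an isometry at the nodes and has energy bounded uniformly in $h$. We need two facts from~\cite[Propositions~4.1 and~5.2, Theorem~4.1(ii), and their proofs]{BBN17}. First,
\begin{equation}\label{disc-decay}
\tE_h[y_h^{k+1}]+\frac1{2\tau}\|\nabla\nabla_h(y_h^{k+1}-y_h^k)\|^2\le\tE_h[y_h^k].
\end{equation}
Second, as $h,\tau\to0$, any sequence of iterates $y_h$ has a subsequence with $y_h\to y\in\cA$ in $H^1$, $\nabla\nabla_hy_h\rightharpoonup D^2y$ in $L^2$, and $E[y]\le\liminf\tE_h[y_h]$.

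\begin{corollary}[lifetime of discrete dog-ears]\label{C:discrete}
Let $h,\tau\to0$ at arbitrary rates. Assume that $y_h^0\to y_a$ in $H^1$ and $\tE_h[y_h^0]\to E[y_a]$. Then, for every $t_*<\infty$,
\[
\max_{k\tau\le t_*}\Big(\|y_h^k-y_a\|_{H^1(\om)}+\big|\tE_h[y_h^k]-E[y_a]\big|\Big)\to0 .
\]
\end{corollary}

\begin{proof}
Call a sequence of iterates \emph{prepared} if it has the two properties assumed for $y_h^0$. Let $y_h^{j}$ be prepared and $0\le(k-j)\tau\le1/(4M)$, where $j$ and $k$ may depend on $h$. Summation of \eqref{disc-decay} and the Cauchy--Schwarz inequality give
\[
\tE_h[y_h^k]+2M\|\nabla\nabla_h(y_h^k-y_h^j)\|^2\le\tE_h[y_h^j].
\]
Every limit point $y$ of $y_h^k$ thus satisfies $E[y]+2M\|D^2(y-y_a)\|^2\le E[y_a]$, and \eqref{prox} forces $y=y_a$. The energies converge by the lower bound and by monotonicity. So $y_h^k$ is prepared. Finitely many repetitions cover $[0,t_*]$.
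\end{proof}

The nodal interpolant of $y_a$ satisfies the hypotheses, because $y_a$ is piecewise smooth with bounded Hessian.

An inequality like \eqref{prox} also holds at a smooth saddle point, from which a perturbed flow eventually escapes. We now prove that there is no escape from a dog-ear.

\begin{theorem}[stability of dog-ears]\label{T:stable}
For every $\eta>0$ there is $\delta>0$ such that every strong solution of \eqref{flow} with $\|D^2(y(0)-y_a)\|\le\delta$ satisfies
\[
\|D^2(y(t)-y_a)\|\le\eta
\]
on its whole interval of existence. In particular, no solution that starts in a suitable neighborhood of $y_a$ converges to the cylinder.
\end{theorem}

\begin{proof}
Let $B_\eta=\{y\in\cA:\|D^2(y-y_a)\|\le\eta\}$, and let $\lambda\in(0,L/2]$ be a constant to be fixed in step (iv). By Lemma~\ref{L:triangle} we may assume that $\eta\le1$ is so small that $T$ exists on $B_\eta$, with $p+q\le\lambda$ and $|\alpha-a|\le\beta/2$.

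Suppose that $y(t)\in B_\eta$ on $[0,t_1]$. We show that then $y(t)\in B_{\eta/2}$ on $[0,t_1]$, provided $\delta$ is small independently of $t_1$. By continuity in time this proves the theorem. For each $t$ choose a triangle $T(t)$, put $v=\p_ty$, and define the ear energies
\begin{equation}\label{ear-energy}
e_\pm(t):=\int_{U_\pm(t)}\Big(\frac{\kappa^2}2-\kappa\Big)=-\frac12|U_\pm(t)|+\frac12\int_{U_\pm(t)}(\kappa-1)^2 .
\end{equation}

(i) {\it Differentiation of the ear energies}: The ears may move irregularly, so we identify them by the direction of their rulings. For $x\in\om$ consider three sets of chords through $x$:
\begin{enumerate}[$\bullet$]
\item $\Lambda_0(x)$: those that join the bottom and top sides within $\{x_1\le L/2\}$;
\item $\Lambda_-(x)$: those that join the bottom side to the part $\{x_2\le b-\beta/2\}$ of the right side;
\item $\Lambda_+(x)$: those that join the top side to the part $\{x_2\ge-b+\beta/2\}$ of the right side.
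\end{enumerate}
These sets are closed and pairwise disjoint. Let $K_i(x)$ be the closed cone of matrices $k\,n\otimes n$ with $k\in\R$ and $n$ normal to a chord of $\Lambda_i(x)$. Any two of the cones meet only at $0$. By Proposition~\ref{P:dev}, for each $t$ we have $H\in K_\pm$ a.e.\ in $U_\pm(t)$, $H\in K_0$ a.e.\ in $W(t)$, and $H=0$ in $T(t)$. Hence
\[
e_\pm(t)=\int_\om g_\pm(x,t)\,dx,\qquad g_\pm:=\mathbf 1_{\{H\in K_\pm\}}\Big(\frac{\kappa^2}2-\kappa\Big).
\]

For a.e.\ $x$, the functions $D^2y(x,\cdot)$, $\nu(x,\cdot)$ and $H(x,\cdot)$ are absolutely continuous. Since $\p_t\nu\perp\nu$, we have $\p_tH=\nu\cdot D^2v$. By continuity, $H(x,\cdot)$ stays in a single cone on every interval on which it does not vanish. So $g_\pm(x,\cdot)$ is absolutely continuous. Moreover, $D^2v=0$ a.e.\ on the set $\{(x,t):D^2y=0\}$. Fubini's theorem and the identity $|H|^2=\kappa^2$ now show that $e_\pm$ is absolutely continuous, and that for a.e.\ $t$
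\begin{equation}\label{chain}
e_\pm'=\int_{U_\pm}(\kappa-1)\p_t\kappa=\int_{U_\pm}(H-I_2):(\nu\cdot D^2v),\qquad D^2v=0\ \text{ a.e.\ in }T(t).
\end{equation}
Differentiating the constraint gives $v\in\cF[y]$. The choice $w=v$ in \eqref{flow} yields
\begin{equation}\label{dissipation}
\frac{d}{dt}\cE[y(t)]=-\|D^2v\|^2 .
\end{equation}

(ii) {\it Decoupling of the ears}: Fix such a $t$. On $T$ both $y$ and $v$ are affine, and $v\in\cF[y]$. Therefore $v=v_0+\Omega\times y$ on $T$ with constant $v_0,\Omega\in\R^3$, and $|\Omega|\le|\nabla v|$ there. Define
\[
w_\pm:=\mathbf 1_{U_\pm}\,(v-v_0-\Omega\times y).
\]
The function in parentheses belongs to $H^2$ and vanishes on $T$. So it vanishes with its gradient on the legs, and $w_\pm\in\cF[y]$. Since $\nu\cdot(\Omega\times D^2y)=0$, \eqref{chain} gives $\delta E[y,w_\pm]=e_\pm'$. Testing \eqref{flow} with $w_\pm$, we obtain
\begin{equation}\label{decouple}
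e_\pm'=-\int_{U_\pm}D^2v:\big(D^2v-\Omega\times D^2y\big)\le\frac14|\Omega|^2\|D^2y\|^2 .
\end{equation}

(iii) {\it Rotation of the triangle}: The gradient $\nabla v$ vanishes on $c_0$ and is constant on $PQ$. Integration along horizontal segments in the trunk gives
\[
2b|\Omega|\le\int_W|D^2v|\le\big(b(p+q)\big)^{1/2}\|D^2v\| .
\]
We combine this with \eqref{dissipation} and \eqref{decouple}. With $C_1:=(1+\|D^2y_a\|)^2/(16b)$, we find
\begin{equation}\label{almost-monotone}
e_\pm(t)\le e_\pm(0)+C_1\lambda\big(\cE[y(0)]-\cE[y(t)]\big).
\end{equation}

(iv) {\it The triangle cannot drift}: By Lemma~\ref{L:triangle} and \eqref{ear-energy}, there is $\eps=\eps(\delta)$, tending to zero with $\delta$, such that
\[
\cE[y(0)]\le\tfrac12|T^*|+\eps,\qquad e_\pm(0)\le-\tfrac12|U^*_\pm|+\eps .
\]
Since $\cE[y(t)]\ge\frac12|T(t)|$, \eqref{exchange} gives $\cE[y(0)]-\cE[y(t)]\le\eps+\frac12b(p+q)$. Since $e_\pm(t)\ge-\frac12|U_\pm(t)|$, \eqref{almost-monotone} becomes
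\begin{equation}\label{ear-loss}
|U^*_\pm|-|U_\pm(t)|\le2\eps+C_1\lambda\big(2\eps+b(p+q)\big).
\end{equation}
We fix $\lambda:=\min\{L/2,\ \beta/(16C_1b)\}$, which depends only on $L,b,a$. Adding the two inequalities and using \eqref{exchange}, we absorb the last term and obtain $p+q\le C\eps$.

By \eqref{areas}, the left-hand side of \eqref{ear-loss} is at least $\pm\frac12L(\alpha-a)$. Hence $|\alpha-a|\le C\eps$ as well. Finally, \eqref{dissipation} gives
\[
\frac12\int_{\om\setminus T(t)}(\kappa-1)^2=\cE[y(t)]-\frac12|T(t)|\le\eps+\frac12b(p+q)\le C\eps .
\]
The constants $C$ depend only on $L,b,a$.

\smallskip
(v) {\it Conclusion}: It remains to show that these three bounds imply $y(t)\in B_{\eta/2}$ when $\eps$ is small. Let $y_j\in B_\eta$ satisfy them with $\eps_j\to0$. Then $\kappa_j\to\mathbf 1_{U^*}$ in $L^2$. By Lemma~\ref{L:conv}, a subsequence converges in $H^2$ to some $y\in\cA$ with $\kappa=\mathbf 1_{U^*}$. This limit is flat on $T^*$, so Lemma~\ref{L:cyl} gives $y=y_a$. Hence $y_j\to y_a$, as required.
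\end{proof}

We finish by constructing solutions of \eqref{flow} that run from an almost flat plate into a dog-ear.

\begin{proposition}[trapped solutions]\label{P:exist}
Let $L=b\le1/2$. Every neighborhood of the flat plate $\iota$ contains the initial value of a global strong solution of \eqref{flow} that converges exponentially fast to the dog-ear $y_0$.
\end{proposition}

\begin{proof}
Each ear of $y_0$ has the form $\{0<d<D,\ |\xi|<D-d\}$ with $D=L/\sqrt2$. For $k\in C([0,D])$ with $\|1-k\|_\infty<1$, let $Y[k]\in\cA$ be flat on $T^*$ and have $H=k(d)\,n\otimes n$ on both ears. We seek a solution $y(t)=Y[k(t)]$.

The proof of Proposition~\ref{P:stat} applies to $Y[k]$. It shows that any $w\in\cF[Y[k]]$ is affine in $\xi$ on the ears. It also shows that $\nu\cdot w$ vanishes with its gradient on $\p T^*$. The tangential part of $w$ vanishes on $T^*$, being a planar infinitesimal rigid motion that is zero on $c_0$. So $T^*$ does not contribute to \eqref{flow}, and each ear can be tested separately.

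By symmetry, the part of $w$ that is odd under reflection of the deformed ear in its midplane does not contribute. The even part depends on $d$ only and satisfies $w_d=\varphi(d)\nu$ with $\varphi(0)=0$. Thus \eqref{flow} reduces to
\[
\int_0^D(D-d)\Big[(\p_tk+k-1)\varphi'+k^2\varphi\int_0^d\p_tk\Big]=0 .
\]
This holds for all $\varphi$ if
\[
\p_tk+\mathcal K_k[\p_tk]=1-k,\qquad \mathcal K_k[u](d):=\frac1{D-d}\int_d^D(D-z)\,k(z)^2\Big(\int_0^zu\Big)\,dz .
\]
On $C([0,D])$ the operator $\mathcal K_k$ depends smoothly on $k$ and has norm at most $2D^2\le1/4$. Hence $\p_tk=(I+\mathcal K_k)^{-1}(1-k)$ is a smooth ordinary differential equation in this space, and $(I+\mathcal K_k)^{-1}-I$ has norm at most $1/3$. Gronwall's inequality gives global existence and
\[
\|1-k(t)\|_\infty\le e^{-2t/3}\|1-k(0)\|_\infty .
\]
It remains to take for $k(0)$ a small positive constant.
\end{proof}

\section{Numerical Experiments Revisited}\label{S:experiments}

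{\it Non-cylindrical equilibria.} The shapes reported in~\cite[\S6.2]{BBN17} for $Z=-I_2$ and $Z=-5I_2$ arise on a clamped rectangle. By Theorem~\ref{T:local}, the model has no non-cylindrical local minimizer there, however large the spontaneous curvature is. By Corollary~\ref{C:approx}, if discrete local minimizers converge to a non-cylindrical shape, then the radii of the balls in which they are minimal must tend to zero.

\medskip
{\it Stopping tests.} The computations in~\cite{BBN17} terminate when the energy decrease per unit time falls below a tolerance. Under the hypotheses of Corollary~\ref{C:discrete}, the total decrease on the time interval $[0,1]$ tends to zero. For any tolerance and all small $h,\tau$, the test is therefore met next to $y_a$, whose energy exceeds the minimum by $50\%$ according to \eqref{excess} and \eqref{family}. Refinement does not make this test reliable.

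\medskip
{\it Corner clamping.} Suppose that $y=\iota$ and $\nabla y=\nabla\iota$ on a boundary arc that is not straight. Since $y$ is $1$-Lipschitz, it equals $\iota$ on the convex hull of the arc. The rest of the plate is a cap clamped along a chord, and Theorem~\ref{T:path} applies to it. So every state can be deformed, without increasing the energy, into a flat part joined to a cylinder. This is the shape computed in~\cite[\S6.5]{BBN17}.

\medskip
We have not shown that the discrete flow started exactly at the flat plate approaches a dog-ear. Nor do we know whether the stability in Theorem~\ref{T:stable} holds for \eqref{mm} uniformly in $\tau$. Anisotropic spontaneous curvatures, which produce corkscrew shapes, require a different argument, because a cylindrical cap is then no longer optimal for every direction of its chord.

\end{document}
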